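\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fi}{F_\infty}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[Small points and root discriminants]{Small points of Drinfeld modules over fields of bounded root discriminant}
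\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a Drinfeld module of rank $r$ and generic characteristic over a finite separable extension $K$ of $\F_q(T)$. We prove that every separable extension of $K$ of bounded root discriminant has the Bogomolov property for the canonical height $\hh$ of $\phi$. No assumption is made on Galois groups, local degrees, endomorphisms or reductions. More precisely, a non-torsion point $x$ generating a field of root discriminant $\rho$ satisfies
\[
\hh(x)\gg \rho^{-2r(r+1)-\eps},
\]
whatever its degree. If $K(x)/K$ is tame at infinity and its different divides $\ff\in\F_q[T]$, we obtain the bound $\hh(x)\gg\abs{\ff}^{-r}$, which division points of the Carlitz module attain. We deduce Denis's analogue of Lehmer's conjecture for points of degree $D$ with $\rho\leq D^{1/(2r)-\eps}$, and we extend Poonen's Mordell--Weil theorem to infinite extensions of bounded root discriminant. The proof differentiates the orbit of $x$ with respect to $T$ and amplifies the resulting congruence by a power of Frobenius.
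\end{abstract}

\maketitle

%=============================================
\section{Introduction}

\subsection*{Motivation and main results}
Let $A=\F_q[T]$ and $F=\F_q(T)$, and write $\abs{a}=q^{\deg a}$ for $a\in A$. Fix a finite separable extension $K$ of $F$ and a Drinfeld module $\phi$ of rank $r\geq 1$ over $K$, given by
\[
\phi_T(X)=TX+g_1X^q+\cdots+g_rX^{q^r},\qquad g_r\neq 0.
\]
Denis \cite{Denis} attached to $\phi$ a canonical height $\hh$, which vanishes exactly on the torsion points. We are interested in how small $\hh(x)$ can be when $x$ is not torsion. In analogy with Lehmer's problem, Denis conjectured that
\begin{equation}\label{eq:lehmer}
\hh(x)\geq \frac{c}{D},\qquad D=[K(x):K],
\end{equation}
with $c>0$ independent of $x$. He proved this up to a power of $\log D$ for separable points of the Carlitz module. Demangos \cite{Demangos} obtained similar bounds for modules with sufficiently many supersingular primes, and Ghioca \cite{Ghioca} studied a local version of the problem. Bosser and Galateau \cite{BG} gave a lower bound, polynomial in $1/D$, for arbitrary $\phi$.

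On some infinite extensions one expects a bound that does not decay with $D$ at all. Following Bombieri and Zannier \cite{BZ}, we say that an algebraic extension $\cL$ of $K$ has the \emph{Bogomolov property} if $\hh$ is bounded below by a positive constant on the non-torsion points of $\cL$. For the Weil height over $\Q$, the basic examples are fields with bounded local degrees at a prime \cite{BZ}, abelian extensions \cite{AD}, and torsion fields of elliptic curves over $\Q$ \cite{Habegger}. For Drinfeld modules, David and Pacheco \cite{DP} treated abelian extensions, and Bauch\`ere \cite{Bauchere} treated a wider class of Galois extensions in the case of complex multiplication. Each of these results needs control of a local degree or of a Galois group.

It is natural to ask whether control of the ramification is enough: \emph{does every extension of bounded root discriminant have the Bogomolov property?} A typical example is the maximal tamely ramified extension unramified outside a finite set of places. All of its local degrees are infinite, and its Galois group is in general very far from abelian. To our knowledge the question is open for the Weil height over number fields, and was open for Drinfeld modules, including the Carlitz module. We answer it affirmatively for every $\phi$.

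For a finite separable extension $L/F$, let $\rho(L)$ be its root discriminant, with the infinite places included. If $L$ has genus $g$ and constant field $\F_{q^m}$, then
\begin{equation}\label{eq:rho-genus}
\log_q\rho(L)=2+\frac{m(2g-2)}{[L:F]}.
\end{equation}
For $x\in\Ks$ we put $\rho(x)=\rho(K(x))$. Our first theorem counts the small points in all fields of a given root discriminant simultaneously.

\begin{thm}\label{thmA}
For every $\eps>0$ there are constants $C,c>0$, depending only on $\phi$, $K$ and $\eps$, with the following properties.
\begin{enumerate}
\item For every $R\geq 1$, at most $CR^{2r+\eps}$ points $x\in\Ks$ satisfy
\[
\rho(x)\leq R\qquad\text{and}\qquad \hh(x)\leq C^{-1}R^{-2r-\eps}.
\]
\item Every non-torsion $x\in\Ks$ satisfies $\hh(x)\geq c\,\rho(x)^{-2r(r+1)-\eps}$.
\end{enumerate}
\end{thm}

A field $K\subseteq\cL\subseteq\Ks$ has \emph{bounded root discriminant} if $\rho(L)$ is bounded as $L$ runs over the finite extensions of $K$ in $\cL$. We write $\phi(\cL)$ for $\cL$ regarded as an $A$-module through $\phi$.

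\begin{cor}\label{corB}
If $\cL$ has bounded root discriminant, then $\cL$ has the Bogomolov property. Moreover, $\phi(\cL)$ is the direct sum of a finite module and a free $A$-module of countably infinite rank.
\end{cor}

For finite extensions the last assertion is Poonen's Mordell--Weil theorem \cite{Poonen}. Besides the tame extensions mentioned above, the corollary applies to every separable tower of curves over $K$ whose genus grows at most linearly with the degree.

When the different is measured by an element of $A$ that it divides, we obtain a better exponent.

\begin{thm}\label{thmC}
There is a constant $c=c(\phi,K)>0$ with the following property. Let $x\in\Ks$ be a non-torsion point such that $K(x)/K$ is at most tamely ramified above $\infty$. Let $\ff\in A$ be a nonzero polynomial divisible by the finite part of the different of $K(x)/K$. Then
\[
\hh(x)\geq c\,\abs{\ff}^{-r}.
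\]
\end{thm}

For the Carlitz module, the exponent $2r$ in the count of Theorem~\ref{thmA}(1) and the exponent $r$ in Theorem~\ref{thmC} are both best possible; see Section~\ref{sExamples}.

Finally, we return to Denis's conjecture.

\begin{thm}\label{thmD}
Let $x\in\Ks$ be a non-torsion point and $D=[K(x):K]$.
\begin{enumerate}
\item Let $0<\eps<1/(2r)$. If $\rho(x)\leq D^{1/(2r)-\eps}$, then \eqref{eq:lehmer} holds with $c=c(\phi,K,\eps)$.
\item If $\phi$ is the Carlitz module over $K=F$ and $\rho(x)\geq q^7D$, then \eqref{eq:lehmer} holds with $c=1$.
\end{enumerate}
\end{thm}

Part (2) is an analogue of Mahler's discriminant inequality \cite{Mahler}, and we include it to show what remains. We do not prove \eqref{eq:lehmer} in general. For separable points of the Carlitz module, the range left open is $D^{1/2-\eps}<\rho(x)<q^7D$.

\subsection*{The derivative of an orbit}
Let $\partial=d/dT$. For $a\in A$ and $z\in\Ks$ one has
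\begin{equation}\label{eq:intro-derivative}
\partial\bigl(\phi_a(z)\bigr)=a\,\partial z+B_a(z),
\end{equation}
where the polynomial $B_a$ is obtained by differentiating the coefficients of $\phi_a$. The map $a\mapsto B_a$ is of the kind that underlies the de Rham theory of Drinfeld modules \cite{Gekeler}. We read \eqref{eq:intro-derivative} as a congruence modulo $a$. It takes the place of the Frobenius congruence in Dobrowolski's method \cite{Dobrowolski}, and it is available for every $\phi$. The argument has three steps.
\begin{enumerate}
\item We raise \eqref{eq:intro-derivative} to a large power $Q$ of the characteristic. A dimension count gives polynomials $G,H$ with $H+GB_a^Q\equiv0\pmod{a^Q}$, whose coefficients in a suitable basis have size about $\abs{a}^{Q/2}$ (Lemma~\ref{lem:siegel}).
\item If $z$ has very small height, then $\partial z$ and $\partial(\phi_a(z))$ are controlled by the different. Once $\abs{a}$ is somewhat larger than $\rho(z)^2$, the product formula forces $z$ to satisfy a differential equation which does not depend on $z$ (Proposition~\ref{prop:vanishing}).
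\item The points $z$ for which both $z$ and $\phi_T(z)$ satisfy this equation are roots of a single nonzero polynomial (Lemma~\ref{lem:zero}).
\end{enumerate}
The basis in step (1) is modeled on Carlitz's digit polynomials \cite{Carlitz}. On small points its elements can be as large as a fixed power of $\abs{a}$, and the purpose of $Q$ is to make this loss negligible. The idea of forcing points of small discriminant to satisfy a first order differential equation, and the factor $2$ that comes with it, appear in Vojta's height inequality for curves over function fields \cite{Vojta}; see \cite{Kim} for positive characteristic.

\subsection*{Organization}
Section~\ref{sPrelim} fixes notation and proves local estimates for orbits and their derivatives. Section~\ref{sAux} constructs the polynomial that vanishes at the small points. Section~\ref{sBounds} deduces the results stated above. Section~\ref{sExamples} contains examples which test the exponents and the hypotheses.

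%=============================================
\section{Heights, differents and derivatives}\label{sPrelim}

This section recalls the definitions and establishes the estimates needed in Section~\ref{sAux}. Throughout, $p$ is the characteristic, $\log$ is the logarithm to base $q$, and $\log^+t=\log\max(1,t)$.

\subsection{Notation and basic definitions}
For a place $v$ of $F$, normalize $\abs{\cdot}_v$ so that a uniformizer has absolute value $q^{-\deg v}$. Let $L/F$ be finite and separable. For a place $w$ of $L$ above $v$, let $\abs{\cdot}_w$ be the extension of $\abs{\cdot}_v$, and set $n_w=[L_w:F_v]/[L:F]$. We call $w$ \emph{infinite} if $v=\infty$ and \emph{finite} otherwise. We have $\sum_{w\mid v}n_w=1$ and the product formula
\[
\sum_w n_w\log\abs{z}_w=0,\qquad z\in L^\times.
\]
The Weil height and the canonical height of $z\in L\supseteq K$ are
\[
h(z)=\sum_w n_w\log^+\abs{z}_w,\qquad \hh(z)=\lim_{k\to\infty}q^{-rk}h\bigl(\phi_{T^k}(z)\bigr).
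\]
Here $a\mapsto\phi_a(X)$ is the $\F_q$-linear map for which $\phi_{T^k}$ is the $k$-th iterate of $\phi_T$. For $a\neq 0$, the polynomial $\phi_a(X)$ is $\F_q$-linear of degree $\abs{a}^r$, with linear term $aX$.

We use the following properties of $\hh$, due to Denis \cite{Denis}; see also \cite{Poonen}. There is a constant $c_0\geq 0$ such that
\begin{equation}\label{eq:height-properties}
\abs{h(z)-\hh(z)}\leq c_0,\quad \hh(\phi_a(z))=\abs{a}^r\,\hh(z),\quad \hh(z+z')\leq\hh(z)+\hh(z')
\end{equation}
for all $z,z'\in\Ks$ and $a\in A$. Moreover, $\hh(z)=0$ if and only if $z$ is torsion.

\begin{rem}
The choice $A=\F_q[T]$ is no restriction for the Bogomolov property. Suppose that $\phi$ has generic characteristic and a general coefficient ring, and that $K$ is separable over the fraction field of that ring. Choose an element $T$ of the ring which is not a $p$-th power. Restricting $\phi$ to $\F_q[T]$ changes the canonical height only by a normalizing factor.
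\end{rem}

\subsection{Root discriminants}
Let $d_w$ be the exponent of the different of $L/F$ at $w$, let $\varpi_w$ be a uniformizer at $w$, and put
\[
\delta_w=-d_w\log\abs{\varpi_w}_w\geq 0.
\]

\begin{defn}\label{def:rho}
For $0\neq\ff\in A$, set
\[
\delta_w^{\ff}=
\begin{cases}
\max(0,\ \delta_w+\log\abs{\ff}_w), & \text{if $w$ is finite},\\
\delta_w, & \text{if $w$ is infinite},
\end{cases}
\]
and define $\rho_\ff(L)$ by $\log\rho_\ff(L)=\sum_w n_w\delta_w^\ff$. The \emph{root discriminant} of $L$ is $\rho(L)=\rho_1(L)$.
\end{defn}

Thus $\rho_\ff(L)$ measures the part of the different that $\ff$ does not absorb. The number $[L:F]\log\rho(L)$ is the degree over $\F_q$ of the different, so \eqref{eq:rho-genus} is the Riemann--Hurwitz formula. The numbers $\delta_w$ are additive in towers, by the transitivity of the different. In particular, $\rho(L)\leq\rho(L')$ when $L\subseteq L'$.

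If $w$ lies above the place $v$ of $F$ and is at most tamely ramified over $K$, then the extension $L/K$ contributes less than $\deg v$ to $\delta_w$. Hence, if $L/K$ is tame and unramified outside the places above a finite set $S$ of places of $F$, then
\[
\log\rho(L)\leq\log\rho(K)+\sum_{v\in S}\deg v.
\]
So the maximal such extension has bounded root discriminant.

The derivation $\partial=d/dT$ extends uniquely to $\Ks$, and it preserves every $L$.

\begin{lem}\label{lem:derivative}
For every $z\in L$ and every place $w$ of $L$,
\[
\log^+\abs{\partial z}_w\leq\delta_w+2\log^+\abs{z}_w.
\]
\end{lem}

\begin{proof}
The divisor of $dT$ is the different minus twice the polar divisor of $T$; see \cite[\S4.3]{Stichtenoth}. Therefore $\abs{dT/d\varpi_w}_w\geq q^{-\delta_w}$. If $\abs{z}_w\leq1$, then $\abs{dz/d\varpi_w}_w\leq 1$, and so $\abs{\partial z}_w\leq q^{\delta_w}$. If $\abs{z}_w>1$, apply this to $1/z$ and use $\partial z=-z^2\,\partial(1/z)$.
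\end{proof}

\subsection{Orbits and their derivatives}
From now on $L$ contains $K$. For $x\in L$ and $k\geq0$, put
\[
\la_w(x,k)=\max_{0\leq i\leq k}\log^+\abs{\phi_{T^i}(x)}_w.
\]
By $\F_q$-linearity and the ultrametric inequality,
\begin{equation}\label{eq:orbit-bound}
\log^+\abs{\phi_b(x)}_w\leq\la_w(x,k)\qquad\text{whenever }\deg b\leq k.
\end{equation}

\begin{lem}\label{lem:orbit}
There is a constant $c_1\geq0$, depending only on $\phi$, such that
\[
\sum_w n_w\la_w(x,k)\leq q^{rk}\,\hh(x)+c_1
\]
for all $L$, $x$ and $k$.
\end{lem}

\begin{proof}
For each place $v$ of $K$, choose $R_v\geq1$ such that $\abs{\phi_T(z)}_v\geq\abs{z}_v$ for all $z\in\overline{K_v}$ with $\abs{z}_v>R_v$. We may take $R_v=1$ when $\phi_T$ has $v$-integral coefficients and $g_r$ is a $v$-unit, which is the case for almost all $v$.

Let $w\mid v$. Once the sequence $\abs{\phi_{T^i}(x)}_w$ exceeds $R_v$, it is non-decreasing. Hence
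\[
\la_w(x,k)\leq\log R_v+\log^+\abs{\phi_{T^k}(x)}_w.
\]
Sum over $w$ and apply \eqref{eq:height-properties}. This gives the claim with $c_1=c_0+\sum_v n_v\log R_v$.
\end{proof}

For $a\in A$, let $B_a\in K[X]$ be obtained by applying $\partial$ to the coefficients of $\phi_a(X)$. Since $\partial$ kills $q$-th powers,
\begin{equation}\label{eq:derivative}
\partial\bigl(\phi_a(z)\bigr)=a\,\partial z+B_a(z),\qquad z\in\Ks.
\end{equation}
The map $a\mapsto B_a$ is $\F_q$-linear, and $\deg B_a\leq\abs{a}^r$. We write
\begin{equation}\label{eq:eta}
\eta(X)=B_T(X)=X+(\partial g_1)X^q+\cdots+(\partial g_r)X^{q^r}.
\end{equation}
Differentiating the coefficients of $\phi_T\circ\phi_{T^k}$ gives $B_{T^{k+1}}=TB_{T^k}+\eta\circ\phi_{T^k}$, so
\begin{equation}\label{eq:cocycle}
B_{T^k}=\sum_{i=0}^{k-1}T^{k-1-i}\,\eta\circ\phi_{T^i}.
\end{equation}
Put $\gamma_w=\max_i\log^+\abs{\partial g_i}_w$. The sum $\gamma=\sum_w n_w\gamma_w$ does not depend on $L$.

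The next lemma shows that applying $\phi_\ff$ removes the part of the different that divides $\ff$.

\begin{lem}\label{lem:absorb}
Let $b,\ff\in A$ be nonzero and let $k\geq\deg(b\ff)$. For every $x\in L$ and every place $w$ of $L$,
\[
\log^+\bigl|\partial\bigl(\phi_{b\ff}(x)\bigr)\bigr|_w\leq\delta_w^\ff+\gamma_w+q^r\la_w(x,k).
\]
\end{lem}

\begin{proof}
Write $\la_w=\la_w(x,k)$. If $w$ is infinite, the claim follows from Lemma~\ref{lem:derivative} and \eqref{eq:orbit-bound}, because $q^r\geq2$.

If $w$ is finite, we estimate the two terms of $\partial(\phi_{b\ff}(x))=b\ff\,\partial x+B_{b\ff}(x)$ separately. Lemma~\ref{lem:derivative} gives
\[
\log\abs{b\ff\,\partial x}_w\leq\log\abs{\ff}_w+\delta_w+2\la_w\leq\delta_w^\ff+2\la_w.
\]
By \eqref{eq:cocycle}, $B_{b\ff}(x)$ is an $A$-linear combination of the elements $\eta(\phi_{T^i}(x))$ with $i<k$. Hence $\log\abs{B_{b\ff}(x)}_w\leq\gamma_w+q^r\la_w$.
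\end{proof}

%=============================================
\section{A polynomial vanishing at the small points}\label{sAux}

The goal of this section is the following theorem. Its main feature is that the polynomial $W$ does not depend on $L$, $\ff$ or $x$.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a constant $C=C(\phi,K,\eps)\geq1$ with the following property. Let $R\geq1$ and $M=CR^{2r+\eps}$. Then there is a nonzero $W\in K[X]$ of degree at most $M$ such that
\[
W\bigl(\phi_\ff(x)\bigr)=0
\]
for every finite separable extension $L/K$, every nonzero $\ff\in A$ and every $x\in L$ satisfying
\[
\rho_\ff(L)\leq R\qquad\text{and}\qquad\hh\bigl(\phi_\ff(x)\bigr)\leq 1/M.
\]
\end{thm}

\subsection{The digit basis}
Let $\omega_1,\dots,\omega_d$ be an $A$-basis of the integral closure of $A$ in $K$. Choose $c_2\geq0$ with $\log\abs{\omega_i}_v\leq c_2$ for all $i$ and all infinite places $v$ of $K$. For an integer $s\geq1$, set
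\[
V_s=\Bigl\{\sum_{i=1}^d b_i\omega_i : b_i\in A,\ \deg b_i<s\Bigr\}.
\]
This is an $\F_q$-vector space of dimension $ds$. Its elements have absolute value at most $1$ at the finite places and at most $q^{s+c_2}$ at the infinite places.

For a monic irreducible $\fp\in A$, the ring $\cO=\bigoplus_i A_{(\fp)}\omega_i$ consists of the elements of $K$ that are integral at all places above $\fp$. We fix one $\fp$ such that
\[
g_i\in\cO,\quad\partial g_i\in\cO\quad(1\leq i\leq r),\qquad g_r\in\cO^\times.
\]
All but finitely many $\fp$ qualify. Each $\phi_{T^i}$ then lies in $\cO[X]$ and has unit leading coefficient. By \eqref{eq:cocycle}, each $B_a$ lies in $\cO[X]$.

\begin{defn}\label{def:digit}
Write an integer $n\geq0$ in base $q^r$ as $n=\sum_i \nu_iq^{ri}$, with $0\leq \nu_i<q^r$, and put
\[
E_n(X)=\prod_i\phi_{T^i}(X)^{\nu_i}.
\]
\end{defn}

The polynomial $E_n\in\cO[X]$ has degree $n$ and unit leading coefficient. Therefore $E_0,\dots,E_{N-1}$ form an $\cO$-basis of the polynomials of degree less than $N$ in $\cO[X]$. If $n<q^{rk}$, the digits of $n$ have sum at most $q^rk$, so
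\begin{equation}\label{eq:digit-bound}
\log\abs{E_n(z)}_w\leq q^rk\,\la_w(z,k).
\end{equation}
For the monomials $X^n$, the factor $q^rk$ would have to be replaced by one of order $q^{rk}$, which is far too large for our purposes.

\subsection{Construction of the differential equation}\label{ssParameters}
We first choose the parameters that do not depend on $R$. Fix $0<\theta\leq1/8$ with
\begin{equation}\label{eq:theta}
\frac{2r}{1-4\theta}\leq 2r+\eps.
\end{equation}
Put $c_3=q^r(c_1+1)$. Fix a power $Q$ of $p$ and an integer $\ell\geq1$ such that
\begin{equation}\label{eq:Q-ell}
Q\geq c_3/\theta,\qquad q^{r\ell}\geq Q/\theta.
\end{equation}
In particular $Q\geq16$. Set $c_4=1+c_2+c_3+\gamma+\theta\ell$.

Now let $R\geq1$. Let $a$ be the smallest power of $\fp$ whose degree $\alpha$ satisfies
\begin{equation}\label{eq:alpha}
\bigl(\tfrac12-2\theta\bigr)\alpha>\log R+c_4,
\end{equation}
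and put
\[
k=\alpha+\ell,\qquad N=q^{rk},\qquad s=\bigl\lceil(\tfrac12+\theta)Q\alpha\bigr\rceil.
\]
We have $s\leq\frac58Q\alpha+1\leq Q\alpha$. By the minimality of $a$,
\[
\alpha\leq\frac{2(\log R+c_4)}{1-4\theta}+\deg\fp.
\]
Together with \eqref{eq:theta}, this gives
\begin{equation}\label{eq:N}
N\leq c_5R^{2r+\eps}
\end{equation}
for a constant $c_5\geq 1$ independent of $R$.

\begin{lem}\label{lem:siegel}
There are polynomials $G,H,U\in\cO[X]$ of degree less than $N$ such that $G\neq0$, the coefficients of $G$ and $H$ in the basis $(E_n)$ lie in $V_s$, and
\begin{equation}\label{eq:pade}
H+GB_a^Q=a^QU.
\end{equation}
\end{lem}

\begin{proof}
Put $N'=N-Qq^{r\alpha}$. By \eqref{eq:Q-ell}, $N'\geq(1-\theta)N$. Consider the pairs
\[
(G,H)\in\Bigl(\bigoplus_{n<N'}V_sE_n\Bigr)\times\Bigl(\bigoplus_{n<N}V_sE_n\Bigr).
\]
They form an $\F_q$-vector space of dimension
\[
ds(N+N')\geq(\tfrac12+\theta)(2-\theta)\,dQ\alpha N>dQ\alpha N.
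\]
For each pair, $H+GB_a^Q$ lies in $\cO[X]$ and has degree less than $N$. Since $\cO/a^Q\cO$ has dimension $dQ\alpha$ over $\F_q$, divisibility of this polynomial by $a^Q$ amounts to $dQ\alpha N$ linear conditions. Hence some nonzero pair satisfies \eqref{eq:pade} with $U\in\cO[X]$ of degree less than $N$.

Suppose that $G=0$. Then the coefficients of $H$ in the basis $(E_n)$ lie in $V_s\cap a^Q\cO$. This intersection is zero because $s\leq Q\alpha$. So $H=0$, a contradiction.
\end{proof}

We fix such $G,H,U$ for the rest of the section.

\begin{prop}\label{prop:vanishing}
Let $L/K$ be finite and separable, let $0\neq\ff\in A$ satisfy $\rho_\ff(L)\leq R$, and let $x\in L$. If $z=\phi_\ff(x)$ satisfies $\hh(z)\leq1/N$, then
\begin{equation}\label{eq:ode}
U(z)+G(z)(\partial z)^Q=0.
\end{equation}
\end{prop}

\begin{proof}
Raising \eqref{eq:derivative} to the power $Q$ gives
\[
\bigl(\partial(\phi_a(z))\bigr)^Q=a^Q(\partial z)^Q+B_a(z)^Q.
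\]
By \eqref{eq:pade}, we obtain two expressions for one element $\xi\in L$:
\begin{equation}\label{eq:xi}
\xi=H(z)+G(z)\bigl(\partial(\phi_a(z))\bigr)^Q=a^Q\bigl(U(z)+G(z)(\partial z)^Q\bigr).
\end{equation}
We have to show that $\xi=0$.

Put $\la_w=\la_w(x,k+\deg\ff)$ and $\mu_w=\delta_w^\ff+\gamma_w+q^r\la_w$. Since
\[
q^{r(k+\deg\ff)}\,\hh(x)=N\hh(z)\leq1,
\]
Lemma~\ref{lem:orbit} yields
\begin{equation}\label{eq:sums}
q^r\sum_w n_w\la_w\leq c_3,\qquad\sum_w n_w\mu_w\leq\log R+\gamma+c_3.
\end{equation}
By \eqref{eq:orbit-bound} we have $\la_w(z,k)\leq\la_w$. So \eqref{eq:digit-bound} gives $\log\abs{E_n(z)}_w\leq q^rk\la_w$ for all $n<N$. Lemma~\ref{lem:absorb}, applied with $b=1$ and with $b=a$, gives
\[
\log^+\abs{\partial z}_w\leq\mu_w,\qquad\log^+\abs{\partial(\phi_a(z))}_w\leq\mu_w.
\]

At the places above $\fp$ we use the second expression in \eqref{eq:xi}. There the coefficients of $U$ and $G$ in the basis $(E_n)$ are integral. At all other places we use the first expression, in which the coefficients of $H$ and $G$ lie in $V_s$. The result is
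\[
\log\abs{\xi}_w\leq q^rk\la_w+Q\mu_w+
\begin{cases}
Q\log\abs{a}_w, & \text{if }w\mid\fp,\\
s+c_2, & \text{if }w\mid\infty,\\
0, & \text{otherwise}.
\end{cases}
\]

Suppose that $\xi\neq0$. Since $a$ is a power of $\fp$, we have $\sum_{w\mid\fp}n_w\log\abs{a}_w=-\alpha$. The product formula and \eqref{eq:sums} then give
\[
Q\alpha\leq s+c_2+c_3k+Q(\log R+\gamma+c_3).
\]
Divide by $Q$, and use $s/Q\leq(\frac12+\theta)\alpha+1$ and $c_3k/Q\leq\theta(\alpha+\ell)$. We get
\[
\bigl(\tfrac12-2\theta\bigr)\alpha\leq\log R+c_4,
\]
which contradicts \eqref{eq:alpha}.
\end{proof}

\subsection{Eliminating the derivative}
In characteristic $p$ a differential equation such as \eqref{eq:ode} can have infinitely many algebraic solutions. We therefore compare the equations for $z$ and for $\phi_T(z)$. Define
\begin{equation}\label{eq:W}
W=G\cdot(U\circ\phi_T)+G\cdot(G\circ\phi_T)\cdot\eta^Q-T^Q\,U\cdot(G\circ\phi_T)\in K[X].
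\end{equation}

\begin{lem}\label{lem:zero}
The polynomial $W$ is nonzero and has degree at most $3q^rN$. If both $z$ and $\phi_T(z)$ satisfy \eqref{eq:ode}, then $W(z)=0$.
\end{lem}

\begin{proof}
We have $\deg W\leq(q^r+1)N+q^rQ\leq3q^rN$, since $Q\leq N$.

Put $u=(\partial z)^Q$ and $z_1=\phi_T(z)$. By \eqref{eq:derivative}, $(\partial z_1)^Q=T^Qu+\eta(z)^Q$. The two instances of \eqref{eq:ode} thus read
\[
U(z)=-G(z)u,\qquad U(z_1)+G(z_1)\eta(z)^Q=-T^QG(z_1)u.
\]
Substituting them into \eqref{eq:W} gives $W(z)=0$.

It remains to show that $W\neq0$. Suppose otherwise. Dividing \eqref{eq:W} by the nonzero polynomial $G\cdot(G\circ\phi_T)$, we find that the rational function $Y=-U/G$ satisfies
\begin{equation}\label{eq:functional}
Y\circ\phi_T-T^QY=\eta^Q.
\end{equation}
Expand both sides in $K(\!(X)\!)$. By \eqref{eq:eta}, the right-hand side has order exactly $Q$. In particular $Y\neq 0$. Let $yX^n$ be the term of lowest order in $Y$. Since $\phi_T(X)=TX+O(X^2)$, the left-hand side of \eqref{eq:functional} equals
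\[
y(T^n-T^Q)X^n+O(X^{n+1}).
\]
Its order is $n$ if $n\neq Q$, and is greater than $Q$ if $n=Q$. In neither case is it equal to $Q$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=3q^rc_5$, so that $M\geq3q^rN$ by \eqref{eq:N}. By Lemma~\ref{lem:zero}, the polynomial $W$ of \eqref{eq:W} is nonzero and has degree at most $M$.

Let $L,\ff,x$ be as in the theorem and put $z=\phi_\ff(x)$. Both $z$ and $\phi_T(z)=\phi_\ff(\phi_T(x))$ have canonical height at most $q^r/M\leq1/N$. Proposition~\ref{prop:vanishing}, applied to $x$ and to $\phi_T(x)$, shows that both satisfy \eqref{eq:ode}. Hence $W(z)=0$.
\end{proof}

%=============================================
\section{Lower bounds for the canonical height}\label{sBounds}

We now deduce the results of the introduction. A small non-torsion point produces many other small points, namely its multiples and its conjugates, and Theorem~\ref{thm:main} limits their number.

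\subsection{Bounds independent of the degree}
We begin with the multiples.

\begin{prop}\label{prop:lower}
Let $\eps$ and $C$ be as in Theorem~\ref{thm:main}. For every finite separable extension $L/K$, every nonzero $\ff\in A$ and every non-torsion $x\in L$,
\[
\hh(x)>\abs{\ff}^{-r}\bigl(C\rho_\ff(L)^{2r+\eps}\bigr)^{-(r+1)}.
\]
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:main} with $R=\rho_\ff(L)$, and choose $j\geq0$ with $q^j\leq M<q^{j+1}$. As $b$ runs over the polynomials of degree at most $j$, including $0$, the $q^{j+1}$ points $\phi_\ff(\phi_b(x))$ are distinct. They cannot all be roots of $W$. Since $\phi_b(x)\in L$, one of them has canonical height greater than $1/M$. Hence
\[
M^r\abs{\ff}^r\,\hh(x)\geq q^{rj}\abs{\ff}^r\,\hh(x)>1/M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $\ff=1$ and $L=K(x)$. By Theorem~\ref{thm:main}, the points in (1) are all roots of one nonzero polynomial of degree at most $CR^{2r+\eps}$. Part (2) is Proposition~\ref{prop:lower} with $\eps/(r+1)$ in place of $\eps$.
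\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $L=K(x)$, and let $w$ be a place of $L$ above the place $v$ of $K$. Write $\delta_v$ for the corresponding invariant of $K/F$. If $w$ is finite, the hypothesis on $\ff$ gives $\delta_w^\ff\leq\delta_v$. If $w$ is infinite, tameness gives $\delta_w^\ff\leq\delta_v+1$. Therefore $\rho_\ff(L)\leq q\,\rho(K)$. Now apply Proposition~\ref{prop:lower} with $\eps=1$.
\end{proof}

\subsection{Points over infinite extensions}
The passage from a height gap to the structure of $\phi(\cL)$ follows the pattern of \cite{Poonen}: one first shows that submodules of finite rank are finitely generated.

\begin{proof}[Proof of Corollary~\ref{corB}]
By Theorem~\ref{thmA}(2), there is $c>0$ with $\hh(x)\geq c$ for all non-torsion $x\in\cL$. This is the Bogomolov property. By Theorem~\ref{thmA}(1), the torsion submodule of $\phi(\cL)$ is finite. Let $\Gamma$ be the quotient of $\phi(\cL)$ by its torsion. By \eqref{eq:height-properties}, $\hh$ is well defined on $\Gamma$.

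Let $\Lambda\subseteq\Gamma$ be a submodule of finite rank $m$, and choose $A$-linearly independent elements $z_1,\dots,z_m\in\Lambda$. Coordinates with respect to them give $A^m\subseteq\Lambda\subseteq F^m$. If $z=(u_1,\dots,u_m)\in\Lambda$ is nonzero, then clearing denominators and using \eqref{eq:height-properties} gives
\[
c\leq\hh(z)\leq\sum_{i=1}^m\abs{u_i}_\infty^r\,\hh(z_i).
\]
So $\Lambda$ is discrete in $\Fi^m$. Since $\Fi^m/A^m$ is compact, $\Lambda/A^m$ is finite, and $\Lambda$ is finitely generated.

The module $\Gamma$ is countable. It has infinite rank, because $\phi(K)$ has infinite rank by \cite{Poonen}. Hence $\Gamma$ is the union of a chain $0=\Lambda_0\subset\Lambda_1\subset\cdots$ of saturated submodules, where $\Lambda_i$ has rank $i$. Each $\Lambda_{i+1}/\Lambda_i$ is finitely generated and torsion-free, and therefore free. So a basis of $\Lambda_i$ extends to a basis of $\Lambda_{i+1}$, and $\Gamma$ is free. In particular, the surjection $\phi(\cL)\to\Gamma$ splits.
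\end{proof}

\subsection{Denis's conjecture}
When the degree of $x$ is large compared with $\rho(x)$, the conjugates of $x$ already outnumber the roots of $W$.

\begin{proof}[Proof of Theorem~\ref{thmD}(1)]
Choose $\eps'>0$ such that
\[
\kappa=(2r+\eps')\Bigl(\frac1{2r}-\eps\Bigr)<1.
\]
Apply Theorem~\ref{thm:main} with $\eps'$, $R=\rho(x)$ and $\ff=1$. Then $M\leq CD^\kappa$, so $M<D$ whenever $D$ exceeds some $D_0=D_0(\phi,K,\eps)$. In that case $x$ is not a root of $W$, and hence $\hh(x)>1/M>1/D$. If $D\leq D_0$, then $\rho(x)\leq D_0$, and Theorem~\ref{thmA}(2) applies.
\end{proof}

Let $\psi$ denote the Carlitz module, $\psi_T(X)=TX+X^q$. Part (2) of Theorem~\ref{thmD} is an immediate consequence of the next proposition.

\begin{prop}\label{prop:mahler}
Let $\phi=\psi$ and $K=F$, and let $x$ be separable of degree $D$ over $F$. If $x$ is not integral over $A$, then $\hh(x)\geq1/D$. If $x$ is integral over $A$, then
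\[
\log\rho(x)\leq\log D+5+2D\,\hh(x).
\]
\end{prop}

\begin{proof}
Let $L=F(x)$. If $\abs{x}_w>1$ at a finite place $w$, then $\abs{\psi_{T^i}(x)}_w=\abs{x}_w^{q^i}$ for all $i$. Hence $\hh(x)\geq n_w\log\abs{x}_w\geq1/D$.

Now let $x$ be integral. At an infinite place $w$ we have $\abs{\psi_T(z)}_w=\abs{z}_w^q$ whenever $\log\abs{z}_w>1/(q-1)$. Hence the limit
\[
\beta_w=\lim_{i\to\infty}q^{-i}\log^+\abs{\psi_{T^i}(x)}_w
\]
exists, and $\log\abs{\psi_{T^i}(x)}_w\leq1/(q-1)+q^i\beta_w$ for all $i$. Moreover, $\hh(x)=\sum_{w\mid\infty}n_w\beta_w$. Writing $\sigma(n)$ for the sum of the base $q$ digits of $n$, we obtain
\begin{equation}\label{eq:carlitz-digit}
\log\abs{E_n(x)}_w\leq\frac{\sigma(n)}{q-1}+D\beta_w,\qquad 0\leq n<D.
\end{equation}

The elements $E_0(x),\dots,E_{D-1}(x)$ are integral and form an $F$-basis of $L$. Their discriminant $\Delta\in A$ is therefore a nonzero multiple of the discriminant of the integral closure of $A$ in $L$. This gives
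\[
\deg\Delta\geq D\sum_{w\nmid\infty}n_w\delta_w.
\]

For an upper bound, work in $L\otimes_F\Fi=\prod_{w\mid\infty}L_w$, and set
\[
t_n=T^{\lceil\sigma(n)/(q-1)\rceil},\qquad u=\bigl(T^{\lceil D\beta_w\rceil}\bigr)_{w\mid\infty}.
\]
By \eqref{eq:carlitz-digit}, the elements $E_n(x)/(t_nu)$ lie in the maximal order of this algebra. So their discriminant $\Delta'$ satisfies $\log\abs{\Delta'}_\infty\leq-D\sum_{w\mid\infty}n_w\delta_w$. We also have
\[
\Delta=\Delta'\cdot \mathrm{N}(u)^2\prod_{n<D} t_n^2,
\]
where $\mathrm{N}$ is the norm to $\Fi$, and $\log\abs{\mathrm{N}(u)}_\infty\leq D(D\hh(x)+1)$. The integers $0\leq n<D$ have at most $\lceil\log D\rceil$ digits, and each digit has mean at most $(q-1)/2$ over this range. Hence $2\sum_n\deg t_n\leq D(\log D+3)$, and
\[
\deg\Delta\leq-D\sum_{w\mid\infty}n_w\delta_w+D\bigl(\log D+5+2D\hh(x)\bigr).
\]
Comparing the two bounds for $\deg\Delta$ proves the claim.
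\end{proof}

%=============================================
\section{Examples}\label{sExamples}

We first show that two of the exponents above cannot be improved, and then that two of the hypotheses cannot be dropped. The standard facts about the Carlitz module $\psi$ and its torsion fields used below can be found in \cite{PapikianGTM}.

\subsection{Sharpness of the exponents}

\begin{example}\label{ex:torsion}
Let $\phi=\psi$ and $K=F$, and let $x$ be a torsion point with monic annihilator $\fn$. The polynomial $\psi_\fn(X)$ is monic with derivative $\fn$, so the finite part of the different of $F(x)/F$ divides $\fn$. The extension is tame at infinity. Hence $\rho(x)\leq q\abs{\fn}$. For $n\geq1$, the number of such points with $\deg\fn=n$ is
\[
\sum_{\deg\fn=n}\#(A/\fn)^\times=(q-1)q^{2n-1}.
\]
Thus, for $R=q^{n+1}$, at least $(q-1)q^{-3}R^2$ points satisfy $\rho(x)\leq R$ and $\hh(x)=0$. So for $r=1$ the exponent $2r$ in the count of Theorem~\ref{thmA}(1) is optimal.
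\end{example}

\begin{example}\label{ex:division}
Let $\phi=\psi$, and let $e$ be the Carlitz exponential, with period $\widetilde\pi$. The point $T^2$ has canonical height $2$. Choose $z$ with $e(z)=T^2$. Then $E=\Fi(\widetilde\pi,z)$ is a finite separable extension of $\Fi$. By Krasner's lemma there is a finite separable extension $K/F$ with $K\otimes_F\Fi\cong E$.

For monic $\ff\in A$, let $x$ be a root of $\psi_\ff(X)-T^2$. All roots of this polynomial have the form $e((z+b\widetilde\pi)/\ff)$ with $b\in A$, so they lie in $E$. Hence the infinite place of $K$ splits completely in $K(x)$. The polynomial is monic with derivative $\ff$, so the different of $K(x)/K$ divides $\ff$. On the other hand,
\[
\hh(x)=2\abs{\ff}^{-1}.
\]
Theorem~\ref{thmC} is therefore sharp for $\psi$ over $K$, up to the value of the constant. Since $\rho(x)\leq\rho(K)\abs{\ff}$, the example also shows that the lower bound in Theorem~\ref{thmA}(2) has to decay like a power of $\rho(x)$.
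\end{example}

\subsection{Necessity of the hypotheses}

\begin{example}\label{ex:wild}
The infinite places cannot be left out of the definition of $\rho$. Let $\phi=\psi$ and $K=F$. For monic $a\in A$, the polynomial $\psi_a(X)^p+X$ is monic with derivative $1$. Its $p\abs{a}$ distinct roots therefore generate extensions of $F$ that are unramified at all finite places. Each root $x$ satisfies $p\,h(\psi_a(x))=h(x)$, so \eqref{eq:height-properties} gives
\[
\hh(x)\leq\frac{(p+1)c_0}{p\abs{a}-1}.
\]
The field generated by the $\fp^m$-torsion of $\psi$ is totally ramified at $\fp$, of degree $\abs{\fp}^{m-1}(\abs{\fp}-1)$. So only finitely many torsion points generate an extension unramified at all finite places, and for large $\abs{a}$ some root $x$ is non-torsion. It follows that the maximal separable extension of $F$ unramified outside $\infty$ does not have the Bogomolov property. In particular, Theorem~\ref{thmC} fails without a hypothesis at infinity.
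\end{example}

\begin{example}\label{ex:special}
Corollary~\ref{corB} fails in special characteristic. Let $\phi_T(X)=X+X^q$ over a rational function field $\F_q(y)$, and measure heights and discriminants relative to $\F_q(y)$. Then $\hh$ is the Weil height. A solution $x$ of $\phi_{T^n}(x)=y$ generates the separable extension $\F_q(x)$ of $\F_q(y)$. This field has genus $0$, so its root discriminant is less than $q^2$. These fields can be arranged in a tower, and $\hh(x)=q^{-n}$ tends to $0$. In this setting the coefficient of $\partial z$ in \eqref{eq:derivative} is a constant, so there is no congruence to exploit.
\end{example}

%=============================================
\end{document}
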